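\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
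\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Horospherical varieties as zero loci, with and without blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every projective horospherical variety has an equivariant resolution which is the zero locus of a general section of a homogeneous vector bundle over a flag variety. We then ask whether the resolution is needed. We determine which horospherical two-orbit varieties are components of zero loci in generalized Grassmannians. We also exhibit horospherical Fano manifolds of Picard number two that cannot be cut out by a globally generated bundle in any flag variety.
\end{abstract}

\maketitle

\section{Introduction}

Since Mukai's work on Fano threefolds \cite{Mu}, a favourite way to describe a complex projective manifold is as the zero locus of a section of a homogeneous vector bundle over a \emph{flag variety}, that is, a projective rational homogeneous space. Such a description gives access to its invariants through Schubert calculus and Bott's theorem; see \cite{DFT} for many examples. One would like to know how far this method reaches.

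Horospherical varieties are a natural test. For $G$ a connected reductive group, they are the normal $G$-varieties with an open orbit which is a torus bundle over a flag variety $G/P$. The dimension of the torus is the \emph{rank}. They include all toric varieties and all flag varieties. The smooth ones of Picard number one were classified by Pasquier.

\begin{teo}\cite[Th.~0.1]{Pa1}\label{th:list}
A non-homogeneous smooth projective horospherical variety $X$ of Picard number one has rank one, and is determined by its two closed $G$-orbits $Y=G/P_Y$ and $Z=G/P_Z$. The group $\Aut(X)$ is connected, with orbits $Z$ and $X\setminus Z$. In Bourbaki's numbering, $(G,P_Y,P_Z)$ is one of:
\begin{enumerate}
\item $(B_m,P_{m-1},P_m)$, $m\geq 3$;
\item $(B_3,P_1,P_3)$;
\item $(C_m,P_{i+1},P_i)$, $1\le i<m$;
\item $(F_4,P_2,P_3)$;
\item $(G_2,P_2,P_1)$.
\end{enumerate}
\end{teo}

Pasquier and Manivel \cite[Th.~2]{PM} proved that in Cases 1, 3, 4 and 5, the blow-up of $X$ along $Z$ is the zero locus of a general section of a homogeneous bundle over the product of $Y$ with a Grassmannian. Our main result extends this kind of description to all projective horospherical varieties, whatever their rank, their Picard number and their singularities.

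\begin{teo}\label{th:main}
Let $X$ be a projective horospherical $G$-variety. There is a $G$-equivariant birational morphism $q:\tilde X\to X$, with $\tilde X$ smooth and projective, such that $\tilde X$ is the zero locus of a general section of a globally generated homogeneous vector bundle $\cE$ over a flag variety
$$M=G/P\times\prod_j \Fl(a_j,a_j+1,b_j;V_j).$$
The group $\prod_j\GL(V_j)$ has a dense orbit in $H^0(M,\cE)$. Moreover:
\begin{enumerate}
\item if $X$ is smooth, and its rank or its Picard number is at most two, one can take for $\tilde X$ the decoloration of $X$, obtained by removing the colors from its colored fan;
\item in all five cases of Theorem~\ref{th:list}, one can take for $q$ the blow-up of either closed $G$-orbit, the factor $G/P$ being replaced by the other closed orbit.
\end{enumerate}
\end{teo}

Projective bundles have been realized as zero loci in many situations \cite{PM,Ka}, \cite[\S2]{DFT}. The difficulty lies in iterated blow-ups, because the equation of an exceptional divisor does not extend to the ambient variety. This already occurs in \cite{DFT}, where five families of Fano threefolds are described with a section that only exists on an earlier zero locus. We encode each such equation as a vector in a $G\times\prod_j\GL(V_j)$-module, in a way that survives a blow-up. The basic step is a variant of Fulton's description of the diagonal of a flag bundle \cite{Fu}.

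\medskip
The best one could hope for is to take $\tilde X=X$ whenever $X$ is smooth. The second part of the paper is devoted to this question. Let us say that $X$ is \emph{cut out} in a flag variety $M$ if there is a globally generated vector bundle $\cE$ on $M$, with a section whose zero scheme has a connected component isomorphic to $X$ and of codimension $\operatorname{rk}\cE$. This is a weak requirement. It holds for the zero locus of a general section of any homogeneous bundle, since the global sections generate a subbundle.

Three cases of Theorem~\ref{th:list} are known to be cut out in a \emph{generalized Grassmannian}, that is, a flag variety of Picard number one. Case 2 is a hyperplane section of the spinor tenfold \cite{PM}. Case 3 consists of the odd symplectic Grassmannians \cite{Pa1}. Frassineti and Manivel \cite{FM} obtained Case 5 from a special section of the spinor bundle on $OG(2,9)$. We settle the other cases, using the groups of type $E$.

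\begin{teo}\label{th:one}
A variety of Theorem~\ref{th:list} is cut out in a generalized Grassmannian if and only if it does not belong to Case 1 with $m\geq 7$.
\end{teo}

In Picard number two the blow-up can be unavoidable, whatever the ambient flag variety. For $A=\Cbb^{n+1}$, consider the bundle $\cV=(A\otimes\cO(-1))\oplus (A^*\otimes\cO)$ on $\Pbb^n$, and the quadric bundle
$$X_n=\{[x,y]\;:\;\langle x,y\rangle=0\}\subset\Pbb(\cV).$$

\begin{teo}\label{th:two}
Let $n\geq 11$ be odd, with $n+1$ not a power of two. Then $X_n$ is a horospherical Fano manifold of dimension $3n$, rank one and Picard number two, which is not cut out in any flag variety.
\end{teo}

The obstruction comes from Steenrod squares. Two questions are left open: whether Case 1 with $m\geq 7$ is cut out in a flag variety of higher Picard number, and whether Theorem~\ref{th:main}\,(1) holds for every smooth $X$.

\section{Proof of Theorem~\ref{th:main}}

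We write flag varieties as $M=\Gamma/\Pi$, with $\Gamma$ connected reductive and $\Pi$ parabolic. A $\Gamma$-module and the associated trivial bundle are denoted by the same letter. Projective bundles parametrize lines.

\subsection{The general construction}

\begin{defi}
A \emph{presentation} of a homogeneous bundle $\cF$ on $M$ is a triple $(W,\cK,\cK')$, where $W$ is a $\Gamma$-module and $0\neq\cK'\subset\cK\subset W$ are homogeneous subbundles, such that
$$\cF=\cK/\cK'\qquad\text{and}\qquad H^1(M,\cK')=0.$$
\end{defi}

A vector $s\in W$ defines a section of the globally generated bundle $W/\cK$. Along its zero scheme, $s$ belongs to $\cK$, and so induces a section $\bar s$ of $\cF$. This is how we will produce sections that do not extend to $M$.

\begin{lem}\label{lem:pres}
Every homogeneous bundle $\cF$ has a presentation.
\end{lem}

\begin{proof}
Take a very ample homogeneous line bundle $\mathcal H$ such that $\cF^*\otimes\mathcal H$ is globally generated. Then $\cF$ is a homogeneous subbundle of the globally generated bundle $\mathcal G=H^0(\cF^*\otimes\mathcal H)^*\otimes\mathcal H$. Let $W=H^0(\mathcal G)\oplus\Cbb$, and map it to $\mathcal G$ by evaluation on the first summand and by zero on the second. Let $\cK'$ be the kernel and $\cK$ the preimage of $\cF$. Since $W\to H^0(\mathcal G)$ is onto and $H^1(\cO_M)=0$, we have $H^1(\cK')=0$.
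\end{proof}

Consider finitely many presentations $(W_i,\cK_i,\cK'_i)$, $i\in J$, of non-zero bundles $\cF_i$. We indicate direct sums over $J$ by a subscript $J$. Let $a$ and $b$ be the ranks of $\cK'_J$ and $\cK_J$, and let $V$ be a vector space of the same dimension as $W_J$. The flag variety
$$\hat M=M\times\Fl(a,a+1,b;V)$$
is homogeneous under $\Gamma\times\GL(V)$. It carries tautological bundles $\cU_1\subset\cU_2\subset\cU_3\subset V$, and the line bundle $\cL=\cU_2/\cU_1$. By the K\"unneth formula, presentations on $M$ pull back to presentations on $\hat M$. Inside $\hat W_i=\Hom(V,W_i)$ we define two homogeneous subbundles:
\begin{align*}
\hat\cK_i&=\{\sigma_i\;:\;\sigma_i(\cU_3)\subset\cK_i,\ \sigma_i(\cU_1)\subset\cK'_i\},\\
\hat\cK'_i&=\{\sigma_i\;:\;\sigma_i(\cU_3)\subset\cK_i,\ \sigma_i(\cU_2)\subset\cK'_i\}.
\end{align*}

\begin{prop}\label{prop:step}
With these notations:
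\begin{enumerate}
\item $(\hat W_i,\hat\cK_i,\hat\cK'_i)$ is a presentation of $\cL^*\otimes\cF_i$, and $(V,\cU_2,\cU_1)$ is a presentation of $\cL$. Moreover $H^1(\hat\cK_i)=H^1(\cU_2)=0$.
\item If $\sigma=(\sigma_i):V\to W_J$ is an isomorphism, the zero scheme of the corresponding section of $\bigoplus_{i\in J}\hat W_i/\hat\cK_i$ is the projective bundle $\Pbb(\cF_J)$ over $M$. On it, $\cL$ is the tautological line bundle, and the $\bar\sigma_i$ are the components of the inclusion $\cL\subset\cF_J$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Restriction to $\cU_2$ identifies $\hat\cK_i/\hat\cK'_i$ with $\cL^*\otimes\cF_i$. The filtration $\cK'_i\subset\cK_i\subset W_i$ induces filtrations of $\hat\cK_i$ and $\hat\cK'_i$ with graded pieces
$$V^*\otimes\cK'_i,\qquad (V/\cU_j)^*\otimes\cF_i,\qquad (V/\cU_3)^*\otimes (W_i/\cK_i),$$
where $j=1$ and $j=2$ respectively. The first piece is non-zero and has no $H^1$. The bundles $\cU_j$ are non-zero, so the $(V/\cU_j)^*$ are acyclic by Bott's theorem. Hence the other two pieces are acyclic, by the K\"unneth formula. Finally, each $\cU_j$ is acyclic or trivial.

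(2) Over any base scheme, the section vanishes if and only if $\sigma(\cU_1)\subset\cK'_J$ and $\sigma(\cU_3)\subset\cK_J$. These are inclusions between subbundles of the same rank, hence equalities. They determine $\cU_1$ and $\cU_3$, and the choice of $\cU_2$ amounts to that of the line subbundle $\sigma(\cU_2)/\cK'_J$ of $\cF_J$.
\end{proof}

The important feature is that each $\bar\sigma_i$ comes from its own direct summand of the bundle. We will thus be able to modify some summands and leave the others untouched.

\subsection{Towers as zero loci of general sections}

After replacing $G$ by a finite cover, we may assume that every line bundle on $G/P$ is homogeneous.

\begin{defi}
A \emph{tower} over $G/P$ is a smooth projective variety $X'$, with a simple normal crossing divisor $\sum_{i\in I}D_i$, obtained from $G/P$ and $I=\emptyset$ by finitely many operations of the following two kinds.
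\begin{itemize}
\item[(P)] Replace $X'$ by $\Pbb(\cF_0\oplus\dots\oplus\cF_r)$, for line bundles $\cF_j$ on $X'$ and $r\ge1$. The new divisors are the preimages of the $D_i$ and the $r+1$ coordinate hyperplane bundles.
\item[(B)] Blow up an irreducible intersection $D_i\cap D_j$, with $i\ne j$. The new divisors are the strict transforms of the old ones and the exceptional divisor.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:tower}
Every tower $X'$ over $G/P$ is the zero locus of a general section of a globally generated homogeneous bundle $\cE$ over some $M=G/P\times\prod_j\Fl(a_j,a_j+1,b_j;V_j)$. The group $\Gamma_0=\prod_j\GL(V_j)$ has a dense orbit in $H^0(M,\cE)$.
\end{prop}

\begin{proof}
We construct by induction the variety $M$, presentations $(W_i,\cK_i,\cK'_i)$ of line bundles $\cF_i$ for $i\in I$, and a vector $s=(s_i)\in W_I$, with the following properties:
\begin{itemize}
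\item[(a)] $H^1(M,\cK_i)=0$ for all $i$;
\item[(b)] the orbit $\Gamma_0\cdot s$ is dense in $W_I$;
\item[(c)] $X'$ is the zero scheme of $s$ as a section of $\cE=\bigoplus_{i\in I} W_i/\cK_i$, and $D_i\subset X'$ is the zero scheme of $\bar s_i$;
\item[(d)] every line bundle on $X'$ is the restriction of a homogeneous line bundle on $M$.
\end{itemize}
This is enough. Indeed $W_I\to H^0(\cE)$ is onto by (a), so by (b) a general section is a translate of $s$. We start from $M=G/P$ and $I=\emptyset$. In both steps below, (a) is preserved by Proposition~\ref{prop:step}\,(1).

\smallskip\noindent\emph{Operation} (P). By (d) and Lemma~\ref{lem:pres}, the line bundles $\cF_0,\dots,\cF_r$ extend to $M$ and have presentations, which we index by a new set $J$. Form $\hat M$, keep the old presentations, and add the $(\hat W_j,\hat\cK_j,\hat\cK'_j)$ for $j\in J$. The new vector is $(s,\sigma)$, for some isomorphism $\sigma:V\to W_J$. Its orbit is dense in $W_I\times\Isom(V,W_J)$, because $\GL(V)$ acts trivially on the first factor and transitively on the second. Properties (c) and (d) follow from Proposition~\ref{prop:step}\,(2).

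\smallskip\noindent\emph{Operation} (B). Form $\hat M$ from the two presentations indexed by $J=\{i,j\}\subset I$. Keep the other presentations, and \emph{replace} these two by the three presentations
$$(\hat W_i,\hat\cK_i,\hat\cK'_i),\qquad(\hat W_j,\hat\cK_j,\hat\cK'_j),\qquad(V,\cU_2,\cU_1).$$
The new vector is $((s_k)_{k\notin J},\sigma,v)$, where $\sigma:V\to W_J$ is an isomorphism and $\sigma(v)=(s_i,s_j)$. Replacing $v$ by $\sigma(v)$ identifies the open set where $\sigma$ is invertible with $W_I\times\Isom(V,W_J)$, equivariantly. So (b) holds as before.

The section $\sigma$ cuts out $\Pbb(\cF_i\oplus\cF_j)$. There, the condition $v\in\cU_2$ means that $s_i\in\cK_i$, that $s_j\in\cK_j$, and that $(\bar s_i,\bar s_j)\in\cL$. The two equations that we removed are thus recovered, and the new zero scheme is
$$\{(x,\ell)\in\Pbb(\cF_i\oplus\cF_j)|_{X'}\;:\;(\bar s_i(x),\bar s_j(x))\in\ell\}.$$
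This is the blow-up of $X'$ along $D_i\cap D_j$, and the section $\bar v$ of $\cL$ defines the exceptional divisor. Since $\bar s_i=\bar\sigma_i\bar v$ and $\bar s_j=\bar\sigma_j\bar v$, the sections $\bar\sigma_i$ and $\bar\sigma_j$ define the strict transforms of $D_i$ and $D_j$. For $k\notin J$ the center is not contained in $D_k$, so $\bar s_k$ defines the strict transform of $D_k$. This proves (c). The new Picard group is generated by the old one and $\cL$, whence (d).
\end{proof}

\subsection{Back to horospherical varieties}\label{sec:back}

We will use a lemma of De Concini and Procesi \cite{DP}, whose short proof we recall.

\begin{lem}\label{lem:DP}
Let $\Sigma$ and $\Sigma_0$ be complete fans in the same lattice, with $\Sigma_0$ smooth. Some sequence of star subdivisions of two-dimensional cones turns $\Sigma_0$ into a refinement of $\Sigma$.
\end{lem}

\begin{proof}
Let $\chi$ be an integral linear form. Say that a two-dimensional cone with primitive generators $u,v$ is \emph{crossing} if $\chi(u)>0>\chi(v)$, and call $\chi(u)-\chi(v)$ its width. Subdivide a crossing cone of maximal width at $w=u+v$. If a new cone $\langle w,x\rangle$ is crossing, say with $\chi(w)>0>\chi(x)$, then $\langle u,x\rangle$ was a crossing cone of larger width. So after finitely many steps there is no crossing cone. Every cone then lies on one side of $\ker\chi$, and this persists under further subdivisions. Apply this in turn to equations of all the facets of the maximal cones of $\Sigma$.
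\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{th:main}]
We use the classification by colored fans, see \cite{Kn} and \cite[\S2.1]{Pa2}. Let $G/H$ be the open orbit, so that $P=N_G(H)$ and $P/H$ is a torus of dimension $r$, the rank. The cones of the colored fan of $X$ form a complete fan $\Sigma$. For a refinement $\Sigma'$ of $\Sigma$, let $F_{\Sigma'}$ be the corresponding toric $P/H$-variety. Then $G\times^PF_{\Sigma'}$ is the embedding of $G/H$ with fan $\Sigma'$ and no colors, and it has an equivariant birational morphism to $X$.

The variety $G\times^P\Pbb^r$, with its $G$-stable prime divisors, is a tower. A star subdivision of a two-dimensional cone is an operation (B). By Lemma~\ref{lem:DP} we can therefore choose $\Sigma'$ so that $\tilde X=G\times^PF_{\Sigma'}$ is a tower, and Proposition~\ref{prop:tower} applies.

\smallskip
(1) If $X$ is smooth, $F_\Sigma$ is smooth and its Picard number is at most that of $X$ \cite[\S2.1]{Pa2}. A smooth complete toric variety of Picard number at most two is a projective space, or the projectivization of a sum of line bundles over a projective space \cite{Kl}. A smooth complete toric surface is an iterated toric blow-up of one of those. So the decoloration $G\times^PF_\Sigma$ is already a tower.

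\smallskip
(2) Let $V_Y,V_Z$ be the fundamental modules attached to $P_Y,P_Z$, with highest weight vectors $v_Y,v_Z$. By \cite{Pa1}, the ample generator $\cO_X(1)$ embeds $X$ in $\Pbb(V_Y\oplus V_Z)$, as the union of the $G$-translates of the line joining $[v_Y]$ to $[v_Z]$. The fiber over $[v_Y]$ of the linear projection $X\setminus Z\to Y$ is the affine cone over $P_Y\cdot[v_Z]$. This cone is smooth, so it is a linear space $F$, and $X\setminus Z$ is a vector bundle over $Y$.

The projective bundle $G\times^{P_Y}\Pbb(\Cbb v_Y\oplus F)$ and the blow-up of $X$ along $Z$ are two embeddings of $G/H$ obtained from $X$ by replacing $Z$ with a divisor. They have the same colored fan, so they coincide. We conclude by Lemma~\ref{lem:pres} and Proposition~\ref{prop:step}, applied to a single bundle on $Y$. The roles of $Y$ and $Z$ can be exchanged.
\end{proof}

\section{Proof of Theorem~\ref{th:one}}

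Flag varieties, the varieties of Theorem~\ref{th:list} and the $X_n$ have affine pavings. We identify their Chow rings $A^*$ with their integral cohomology rings.

\subsection{Classes coming from the ambient variety}

The following statement rests on the familiar fact that the universal zero locus is a vector bundle over the ambient variety.

\begin{prop}\label{prop:lift}
Let $X$ be a Fano manifold with $H^1(X,T_X)=0$, cut out in $M$ by a globally generated bundle $\cE$. Then the zero locus of a general section of $\cE$ is a disjoint union of copies of $X$. Moreover there is an embedding $f:X\to M$ such that $f^*H^*(M,\Zbb)$ contains:
\begin{enumerate}
\item the class of every $\Aut(X)$-stable subvariety;
\item the first Chern class of every $\Aut(X)$-linearized line bundle;
\item a positive multiple of every algebraic class, if $\Aut(X)$ is connected.
\end{enumerate}
\end{prop}

\begin{proof}
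Let $W=H^0(\cE)$ and $\mathcal I=\{(s,x)\in W\times M: s(x)=0\}$. This is a vector bundle over $M$, of dimension $\dim W+\dim X$. Some fiber of the projective morphism $p:\mathcal I\to W$ has $X$ as a connected component, so $p$ is smooth along it. Since $H^1(T_X)=0$, the nearby components of the nearby fibers are isomorphic to $X$.

Let $\mathcal I\to \bar S\to W$ be the Stein factorization of $p$. Over a smooth dense open subset $S\subset\bar S$ we get a smooth family $\mathcal I_S\to S$ of Fano manifolds. Isomorphisms preserve the anticanonical polarization, so the scheme $T=\Isom_S(X\times S,\mathcal I_S)$ is of finite type. Its image in $S$ is constructible and contains a non-empty Euclidean open set. After shrinking $S$, the morphism $T\to S$ is therefore flat and surjective, hence an $\Aut(X)$-torsor. As $\bar S$ is irreducible and finite over $W$, the first assertion follows.

Any point of $T$ defines an embedding $f:X\to M$. Every algebraic class on $\mathcal I_S$ extends to $\mathcal I$, and so comes from $M$. Stable subvarieties and linearized line bundles descend from $T\times X$ to $\mathcal I_S$, which proves (1) and (2).

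If $\Aut(X)$ is connected, so is $T$, and $f^*$ does not depend on the chosen point. Shrinking $S$ again, we find a subvariety $T'\subset T$ which is finite and \'etale over $S$, of degree $d>0$. For a subvariety $C\subset X$, the push-forward of $T'\times C$ to $\mathcal I_S$ restricts on a fiber to a sum of $d$ translates of $C$. This proves (3).
\end{proof}

We will also need generators of $A^*(M)$ when the group is simple and classical. Then $M$ is a bundle of flags over an ordinary, symplectic or orthogonal Grassmannian $M_0$. So $A^*(M)$ is generated by $A^*(M_0)$ and Chern classes of vector bundles. Let $\cU$ and $\cQ$ be the tautological sub and quotient bundles on $M_0\subset\Gbb(r,N)$. In the orthogonal case we may assume $N>2r$, since a component of $OG(r,2r)$ is isomorphic to $OG(r-1,2r-1)$.

\begin{prop}\cite{BKT}\label{prop:BKT}
For an ordinary or symplectic Grassmannian, the ring $A^*(M_0)$ is generated by the $c_p(\cQ)$. For $OG(r,N)$ it is generated by special Schubert classes $\tau_p$ of degree $p$, with one more class $\tau'_p$ if $2p=N-2r$. The class $c_p(\cQ)$ equals $\tau_p$, $\tau_p+\tau'_p$ or $2\tau_p$, according as $2p$ is smaller than, equal to or larger than $N-2r$. In the middle case, $\tau_p$ and $\tau'_p$ are the classes of the loci of subspaces meeting a fixed maximal isotropic space of either family.
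\end{prop}

\subsection{The models of type $E$}

By the results recalled in the introduction, the positive part of Theorem~\ref{th:one} reduces to Case 1 with $3\le m\le 6$, and Case 4.

Let $\Gamma$ be simply connected of type $E_\ell$, where $E_5=D_5$ is numbered as a subdiagram of $E_6$. Let $M=\Gamma/P_k\subset\Pbb(V(\varpi_k))$ and $W=V(\varpi_\ell)$. The \emph{depth} of a weight $\mu$ of $W$ is the coefficient of $\alpha_k$ in $\varpi_\ell-\mu$. The weight spaces of depth at most $d$ span a $P_k$-submodule $K\subset W$, which defines a homogeneous subbundle $\cK\subset W$. We use the following data; the vector $w$ is defined in Lemma~\ref{lem:w}.
$$\begin{array}{c|cccc|cccc}
X&\ell&k&d&e&\dim M&\dim K&\dim\Gamma w&\dim X\\ \hline
\text{Case 1, } m=3&5&3&1&1&13&12&16&9\\
\text{Case 1, } m=4&6&3&1&1&25&15&26&14\\
\text{Case 1, } m=5&7&3&1&1&47&18&45&20\\
\text{Case 1, } m=6&8&3&1&1&98&21&92&27\\
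\text{Case 4}&7&5&2&7&50&28&55&23
\end{array}$$

Deleting the node $e$ gives a subgroup $G_1\subset\Gamma$ of type $D_{m+1}$ in Case 1, and $E_6$ in Case 4. We realize $G$ as the fixed group of the diagram involution of $G_1$. Let $\beta$ be the root $\alpha_1+\alpha_3$ in Case 1, and $\alpha_5+\alpha_6+\alpha_7$ in Case 4. In both cases
$$s_\beta(\varpi_k)=\varpi_k-\beta=\varpi_4-\varpi_e.$$

\begin{lem}\label{lem:w}
There is a $G$-invariant vector $w\in W$ such that:
\begin{enumerate}
\item $w$ is a sum of vectors of extremal weights $\mu$, with $\mu$ and $s_\beta\mu$ of depth at most $d$;
\item the orbit $\Gamma w$ is dense in $\Gamma K$, and has the dimension given in the table.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following known orbit dimensions. The non-pure spinors of $\operatorname{Spin}_{10}$ form an orbit of dimension $16$ \cite{Ig}. In the exceptional Jordan algebra $\mathbb J$, the elements of rank two form an $E_6$-orbit of dimension $26$. In the $E_7$-module $\Cbb\oplus\mathbb J\oplus\mathbb J^*\oplus\Cbb$, elements of $\mathbb J$ of ranks two and three have orbits of dimensions $45$ and $55$, and the latter is dense in the invariant quartic \cite{LM1}. In $\mathfrak e_8$, the nilpotent orbit $2A_1$ has dimension $92$ \cite{CM}.

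\smallskip\noindent\emph{Case 1.} The highest weight vector of $W$ generates the natural module $\Cbb^{2m+2}$ of $G_1$. In it, $G$ fixes a non-isotropic vector $w$. This is a sum of two non-zero vectors of weights
$$\varpi_\ell-(\alpha_4+\dots+\alpha_\ell)-\alpha_2\qquad\text{and}\qquad\varpi_\ell-(\alpha_4+\dots+\alpha_\ell)-\alpha_3.$$
Their depths are $0$ and $1$, and their images by $s_\beta$ both have depth $1$. This gives (1). The two weights differ by $\alpha_3-\alpha_2$, the difference of two orthogonal roots. So $w$ is a non-pure spinor for $m=3$, an element of rank two of $\mathbb J$ for $m=4,5$, and a nilpotent element of type $2A_1$ for $m=6$.

Under the semisimple part $\SL_2\times\SL(C)$ of $P_k$, where $\dim C=m+1$, the parts of $W$ of depths $0$ and $1$ are $C$ and $\Cbb^2\otimes C^*$. The first graded piece of the nilradical of $\mathfrak p_k$ is $\Cbb^2\otimes\wedge^2C$, and it maps $\Cbb^2\otimes C^*$ to $C$ by contraction. A representative of $s_\beta$ sends $w$ to a tensor $w'\in\Cbb^2\otimes C^*$. This tensor has rank two, since tensors of rank one are conjugate to highest weight vectors. Write $w'=e_1\otimes c_1+e_2\otimes c_2$. The Levi subalgebra maps $w'$ onto $\Cbb^2\otimes C^*$, and the nilradical maps it onto $\ker c_1+\ker c_2=C$. Hence $P_kw'$ is dense in $K$, which proves (2).

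\smallskip\noindent\emph{Case 4.} The weights $\varpi_7-\gamma$, where $\gamma$ has coefficient $1$ on $\alpha_7$, span a $G_1$-module $\mathbb J$. Let $w$ be its unit, which is $G$-invariant and has rank three. It involves the three weights of $\mathbb J$ that vanish on the maximal torus of $G$, given in the basis of simple roots by
$$\gamma=(0,1,1,2,2,2,1),\quad(1,1,1,2,2,1,1),\quad(1,1,2,2,1,1,1).$$
Their depths are $2,2,1$, and their images by $s_\beta$ all have depth $2$. Since $(\varpi_7,\varpi_5)=5/2$, the space $K$ is spanned by the weights $\mu$ with $(\mu,\varpi_5)>0$. So it has dimension $28$, and a one-parameter subgroup contracts it to zero. It is thus contained in the quartic. As $w\in K$, this proves (2).
\end{proof}

\begin{prop}
For each row of the table, $X$ is cut out in $M$.
\end{prop}

\begin{proof}
Consider the collapsing $\Gamma\times^{P_k}K\to W$, in the sense of Kempf \cite{Ke}. Its image is the closed cone $\Gamma K$, and its fiber over $w$ is $M_w=\{gP_k: g^{-1}w\in K\}$. By equivariance and Lemma~\ref{lem:w}\,(2), this fiber is smooth of pure dimension
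$$\dim M+\dim K-\dim\Gamma w=\dim X.$$

Let $\SL_2(\beta)\subset\Gamma$ be the subgroup attached to $\beta$. The $\SL_2(\beta)$-module generated by a vector of extremal weight $\mu$ has all its weights between $\mu$ and $s_\beta\mu$. By Lemma~\ref{lem:w}\,(1), $M_w$ therefore contains the $\SL_2(\beta)$-orbit of the base point. This orbit is the line joining the weight vectors of weights $\varpi_k$ and $\varpi_4-\varpi_e$ in $V(\varpi_k)$.

These two extremal weights are dominant for $G_1$, so the two vectors are highest weight vectors for $G_1$, and for $G$. Their weights restrict to $\varpi_m$ and $\varpi_{m-1}$ for $B_m$, and to $\varpi_3$ and $\varpi_2$ for $F_4$. So the $G$-translates of the line sweep out a copy of $X$ (see Section~\ref{sec:back}). As $M_w$ is $G$-stable, it contains this copy, which must be one of its connected components.

Let $c$ be the codimension of $\Gamma K$, and let $L\subset W$ be a subspace of dimension $c$ meeting $\Gamma K$ only at zero. Then $\cK$ is a subbundle of $W/L$, and the quotient $\cE$ is globally generated. The map $\Gamma K\to W/L$ is finite and surjective. Its fiber over a general vector is reduced and contained in $\Gamma w$. The zero scheme of the corresponding section of $\cE$ is thus a disjoint union of translates of $M_w$, of codimension $\dim\Gamma w-\dim K=\operatorname{rk}\cE$.
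\end{proof}

\begin{rem}
Except in the first row, these zero loci are disconnected, and $\cE$ depends on the choice of $L$. The same zero loci are cut out by the homogeneous bundle $(W/\cK)\boxtimes\cO(1)$ on $M\times\Pbb^c$, through a general linear map $\Cbb^{c+1}\to W$. For the $F_4$-variety, this ambient space is $E_7/P_5\times\Pbb^1$.
\end{rem}

\subsection{Case 1 with $m\geq 7$}

Suppose that $X$ is cut out in a generalized Grassmannian $M$. We have $H^1(T_X)=0$ by \cite{PP}, so Proposition~\ref{prop:lift} provides an embedding $f$ such that $f^*$ is surjective over $\Qbb$. Let $h=c_1(\cO_X(1))$.

\begin{lem}
We have $f^*\cO_M(1)=\cO_X(1)$.
\end{lem}

\begin{proof}
The group $\Aut(X)$ acts on $\Pbb(V_Y\oplus V_Z)$ and preserves the span $\Pbb(V_Z)$ of $Z$. It therefore acts on the image $Y\subset\Pbb(V_Y)$ of the projection from this span. Now $Y=OG(m-1,2m+1)$ has automorphism group $\operatorname{SO}_{2m+1}$, which acts linearly on $V_Y=\wedge^{m-1}\Cbb^{2m+1}$. So each automorphism of $X$ has a unique lift to $\GL(V_Y\oplus V_Z)$ inducing an element of $\operatorname{SO}_{2m+1}$ on the quotient $V_Y$. This linearizes $\cO_X(1)$, and Proposition~\ref{prop:lift}\,(2) applies.
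\end{proof}

The orbit $Y$ has codimension two and does not meet $Z$, so its class is not a multiple of $h^2$. Hence $b_4(M)\geq b_4(X)\geq 2$. The orbit $Z=OG(m,2m+1)$ contains a linear space $\Pbb^m$, and $A^2(Z)$, $A^3(Z)$ have ranks one and two. Since $X\setminus Y$ is a vector bundle over $Z$, the restriction $A^*(X)\to A^*(Z)$ is onto. Setting $g=f|_Z$, we conclude that $g^*A^3(M)$ has rank two.

\medskip
Suppose that $M$ is of exceptional type. Types $G_2$ and $F_4$ are excluded because $\dim X\geq 35$. By the lemma, $M$ contains a linear $\Pbb^7$. In the simply laced case this means that the marked node is an end of a subdiagram of type $A_7$ \cite[\S4]{LM2}. Only $E_8/P_1$ and $E_8/P_8$ remain, and both have $b_4=1$.

So $M$ is classical. It is not a spinor variety, as those have $b_4\le 1$. Therefore $M\subset\Gbb(r,N)$ and $g^*\sigma_1=h$, where the $\sigma_\lambda$ are the Schubert classes of $\Gbb(r,N)$. By Kleiman's transversality theorem, Schubert classes pull back to effective classes, of non-negative degree on subvarieties. On a plane of $Z$, the degrees of $\sigma_2$ and $\sigma_{11}$ add up to one. Hence one of $g^*\sigma_2$, $g^*\sigma_{11}$ is zero. From
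$$\sigma_1\sigma_2=\sigma_3+\sigma_{21},\qquad\sigma_1\sigma_{11}=\sigma_{21}+\sigma_{111},$$
we see that $g^*A^3(\Gbb(r,N))$ has rank one. By Proposition~\ref{prop:BKT}, this forces $M=OG(r,2r+6)$, with $g^*\tau_3\neq 0$. Then $g^*\sigma_3=g^*(\tau_3+\tau'_3)\neq0$, so it is $g^*\sigma_{11}=c_2(g^*\cU^*)$ that vanishes.

Consequently $r-1$ general sections of $g^*\cU^*$ are everywhere independent, and the quotient is $\cO_Z(1)$. The extension splits because $H^1(\cO_Z(-1))=0$. All the subspaces parametrized by $g(Z)$ thus contain a fixed space of dimension $r-1$. So $g$ embeds $Z$ in a six-dimensional quadric, which is absurd. This completes the proof of Theorem~\ref{th:one}.\qed

\section{Proof of Theorem~\ref{th:two}}

\subsection{The quadric bundle}

Write $X=X_n$. The variety $\Pbb(\cV)$ embeds in $\Pbb^n\times\Pbb((A\otimes\Cbb^{n+1})\oplus A^*)$. Let $t$ and $h$ be the two hyperplane classes. The coordinates of $x$ and $y$ have classes $h-t$ and $h$. So $X$ is a divisor of class $2h-t$, fibered over $\Pbb^n$ in smooth quadrics $\Qbb^{2n}$. By adjunction $-K_X=2nh+t$, which is ample. The subvarieties
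$$Y=\{y=0\},\qquad Z=\{x=0\}$$
are disjoint copies of $\Pbb^n\times\Pbb^n$, of codimension $n$, and $X\setminus Z$ is a vector bundle over $Y$. In particular $X$ has Picard number two. The complement of $Y\cup Z$ is a $\Cbb^*$-bundle over $\Pbb^n\times\Fl(1,n;A)$, homogeneous under $\SL_{n+1}\times\SL(A)\times\Cbb^*$. So $X$ is horospherical of rank one.

\begin{lem}\label{lem:rigid}
We have $H^1(X,T_X)=0$, and $Z$ is stable under $\Aut(X)$.
\end{lem}

\begin{proof}
The relative tangent bundle of $X\to\Pbb^n$ has no higher direct image, and its direct image is $\mathfrak{so}(\cV)=(\wedge^2\cV)(1)$. This sum of line bundles has no $H^1$, nor has $T_{\Pbb^n}$. The first claim follows.

The classes $t$ and $h$ are nef and not ample, so they span the nef cone. Only $h$ is big, so it is preserved by $\Aut(X)$. Finally, $Z$ is the union of the curves of degree zero with respect to $h$.
\end{proof}

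By Proposition~\ref{prop:lift}\,(1), it remains to show that $z=[Z]$ is not the pull-back of an integral class from a flag variety.

\subsection{The Chow ring and the Chern classes}

We work in the truncated ring $\Lambda=A^*(X)/A^{>2n}(X)$. Let $R\subset\Lambda$ be the subring generated by $h$ and $t$. Restricting to $X$ the class of $Z$ in $\Pbb(\cV)$, and using the sequence of normal bundles, we get
\begin{equation}\label{eq:z}
(2h-t)z=(h-t)^{n+1},\qquad c(N_{Z/X})=\frac{(1+h-t)^{n+1}}{1+2h-t}.
\end{equation}

\begin{lem}\label{lem:basis}
The monomials $t^ih^j$ with $i\le n$ and $i+j\le 2n$, together with $z,hz,\dots,h^nz$, form a $\Zbb$-basis of $\Lambda$. In particular $\Lambda/R$ is torsion free.
\end{lem}

\begin{proof}
The rings $A^*(Y)$ and $A^*(Z)$ are generated by $h$ and $t$, so the localization sequence gives $\Lambda=R+Rz$. By \eqref{eq:z}, $tz\equiv 2hz$ modulo $R$. So the listed classes generate $\Lambda$. In each degree, their number is the Betti number of $\Pbb^n\times\Qbb^{2n}$, which is that of $X$.
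\end{proof}

\begin{lem}\label{lem:chern}
The total Chern class of any vector bundle on $X$ is congruent modulo $4\Lambda$ to a product $\prod_k(1+\ell_k)^{m_k}$, with $\ell_k\in A^1(X)$ and $m_k\in\Zbb$. Consequently, if $\gamma\in\Lambda$ is such that $\gamma$ or $2\gamma$ is a Chern class, then $\gamma\in R+2\Lambda$.
\end{lem}

\begin{proof}
By the localization sequence, the group $K_0(X)$ is spanned by line bundles and by the sheaves $\xi=i_*L$, where $i$ is the inclusion of $Z$ and $L$ is a line bundle on $Z$. It suffices to show that $c(\xi)\equiv 1$ modulo $4$.

Let $\nu_1,\dots,\nu_n$ be the Chern roots of $N_{Z/X}$. The Grothendieck--Riemann--Roch formula reads
$$\ch(\xi)=i_*\Big(e^{c_1(L)}\prod_{k=1}^n\frac{1-e^{-\nu_k}}{\nu_k}\Big).$$
The $2$-adic valuation of $(d+1)!$ is at most $d$. So $\ch_j(\xi)$ vanishes for $j<n$, and otherwise lies in $2^{n-j}\Lambda_{(2)}$, where $\Lambda_{(2)}=\Lambda\otimes\Zbb_{(2)}$. The valuation of $(j-1)!$ is $j-1-\delta$, where $\delta$ is the sum of the binary digits of $j-1$. For $j\le 2n$ we have $\delta\le\log_2(2n)\le n-3$. Hence
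$$\log c(\xi)=\sum_j(-1)^{j-1}(j-1)!\,\ch_j(\xi)\in 4\Lambda_{(2)}.$$
Since $4^k/k!\in 4\Zbb_{(2)}$ for $k\geq1$, we get $c(\xi)\in 1+4\Lambda$. The last assertion follows because $\Lambda/R$ is torsion free.
\end{proof}

\subsection{Morphisms to flag varieties}

The next statement completes the proof of Theorem~\ref{th:two}, since $z\notin R+2\Lambda$.

\begin{prop}
For any morphism $f$ from $X$ to a flag variety $M$, we have $f^*A^n(M)\subset R+2\Lambda$.
\end{prop}

\begin{proof}
All classes of degree less than $n$ on $X$ lie in $R$. So we only need to consider the members of degree $n$ of a set of homogeneous generators of the ring $A^*(M)$. By the K\"unneth formula we may assume that $M=\Gamma/\Pi$ with $\Gamma$ simple and $\Pi\ne\Gamma$.

If $\Gamma$ is exceptional, we use Borel's presentation: $A^*(M)_\Qbb$ is generated by the basic invariants of the Weyl group of a Levi factor of $\Pi$. This factor has components of types $A_{\le7}$, $B_{\le 3}$, $C_3$, $D_{\le 7}$, $E_6$ or $E_7$, so none of these invariants has odd degree larger than $9$. There is thus no generator of degree $n$ over $\Qbb$. As $\Lambda/R$ is torsion free, $f^*A^n(M)\subset R$.

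If $\Gamma$ is classical, Proposition~\ref{prop:BKT} and Lemma~\ref{lem:chern} take care of all the generators, except for $\tau_n$ and $\tau'_n$ on $OG(r,2r+2n)$. We assume from now on that $M$ is this Grassmannian, and that $\tau$ is one of these two classes.

Let $\pi:\Pbb(\cU)\to M$ be the projection, and $\zeta=c_1(\cO_{\Pbb(\cU)}(1))$. The variety $\Pbb(\cU)$ also maps to the quadric $\Qbb^{2r+2n-2}$. We have $\tau=\pi_*\lambda$, where $\lambda$ is the pull-back of the class of a maximal linear space $\Pbb^{r+n-1}$ in this quadric. For $j\geq1$ we have $2\lambda\zeta^j=\zeta^{r+n-1+j}$, and so
\begin{equation}\label{eq:half}
2\pi_*(\lambda\zeta^j)=c_{n+j}(\cQ).
\end{equation}

We now compute modulo two, with the total Steenrod square $\Sq$. (Such computations on quadrics and orthogonal Grassmannians are classical in the theory of quadratic forms, see \cite{EKM}.) For a morphism $g$ of smooth projective varieties, with virtual normal bundle $N_g$, one has $\Sq(g_*\alpha)=g_*(\Sq(\alpha)\,c(N_g))$ \cite{AH}. This gives first $\Sq(\lambda)=\lambda(1+\zeta)^{r+n}$, and then
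$$\Sq(\tau)=\pi_*\Big(\frac{\lambda(1+\zeta)^{r+n}}{c(\pi^*\cU\otimes\cO(1))}\Big)=\tau\,c(\cQ)+\sum_{j\geq1}\theta_j\,\pi_*(\lambda\zeta^j).$$
Here we have expanded in powers of $\zeta$, and the $\theta_j$ are polynomials in the Chern classes of $\cU$.

Let $\bar R=R/2R$, a subring of $\Lambda/2\Lambda$ by Lemma~\ref{lem:basis}. It is stable under $\Sq$. By Lemma~\ref{lem:chern} it contains $\omega=c(f^*\cQ)$, and by \eqref{eq:half} it also contains the pull-back of the last sum. Therefore
$$\Sq(f^*\tau)\equiv\omega\cdot f^*\tau\pmod{\bar R}.$$
Suppose that $f^*\tau\notin\bar R$. Then $f^*\tau\equiv z$, so $\Sq(z)\equiv\omega z$ modulo $\bar R$. On the other hand, \eqref{eq:z} shows that
$$tz\in\bar R\qquad\text{and}\qquad\Sq(z)=z\,(1+h+t)^{n+1}(1+t)^{-1}.$$

Let $\omega_0$ be the image of $\omega$ in $\bar R/(t)=\mathbb F_2[h]/(h^{2n+1})$. The classes $z,hz,\dots,h^nz$ are independent modulo $\bar R$, so $\omega_0$ and $(1+h)^{n+1}$ agree up to degree $n$. By \eqref{eq:half}, $\omega_0$ has no term of degree $n+1$. By Lemma~\ref{lem:chern}, $\omega_0$ is an integral power of $1+h$. Dividing it by $(1+h)^{n+1}$, we obtain an integer $\nu$ such that
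$$(1+h)^\nu\equiv1+h^{n+1}\pmod{2,\ h^{n+2}}.$$
Clearly $\nu\neq0$. If $2^e$ is the largest power of two dividing $\nu$, the left-hand side begins with $1+h^{2^e}$. So $n+1=2^e$, contrary to our assumption.
\end{proof}

\begin{rem}
Global generation cannot be dropped from Theorem~\ref{th:two}. On $\Pbb^n\times\Pbb((A\otimes\Cbb^{n+1})\oplus A^*)$, let $\cQ$ be the quotient bundle of the first factor, and let $\cE$ be the kernel of the surjection
$$(A\otimes\cQ)(h)\oplus\Cbb^{n+1}(2h)\longrightarrow\cQ(2h),\qquad(\mu,u)\longmapsto\langle\mu,y\rangle-\bar u.$$
The zero scheme of the section $(\bar x,\langle x,y\rangle)$ of $\cE$ is $X_n$, and it has the expected codimension $n(n+1)+1$.
\end{rem}

\begin{thebibliography}{EKM}

\bibitem[AH]{AH} M.~F.~Atiyah, F.~Hirzebruch, \emph{Cohomologie-Operationen und charakteristische Klassen}, Math. Z. \textbf{77} (1961).

\bibitem[BKT]{BKT} A.~S.~Buch, A.~Kresch, H.~Tamvakis, \emph{Quantum Pieri rules for isotropic Grassmannians}, Invent. Math. \textbf{178} (2009).

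\bibitem[CM]{CM} D.~Collingwood, W.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[DFT]{DFT} L.~De Biase, E.~Fatighenti, F.~Tanturri, \emph{Fano 3-folds from homogeneous vector bundles over Grassmannians}, Rev. Mat. Complut. \textbf{35} (2022).

\bibitem[DP]{DP} C.~De Concini, C.~Procesi, \emph{Complete symmetric varieties II. Intersection theory}, Adv. Stud. Pure Math. \textbf{6} (1985).

\bibitem[EKM]{EKM} R.~Elman, N.~Karpenko, A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, AMS Colloquium Publications \textbf{56}, 2008.

\bibitem[FM]{FM} A.~Frassineti, L.~Manivel, \emph{Spinorial Fano manifolds}, arXiv:2605.28712.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. \textbf{65} (1992).

\bibitem[Ig]{Ig} J.-I.~Igusa, \emph{A classification of spinors up to dimension twelve}, Amer. J. Math. \textbf{92} (1970).

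\bibitem[Ka]{Ka} E.~Kalashnikov, \emph{Four-dimensional Fano quiver flag zero loci}, Proc. R. Soc. A \textbf{475} (2019).

\bibitem[Ke]{Ke} G.~Kempf, \emph{On the collapsing of homogeneous bundles}, Invent. Math. \textbf{37} (1976).

\bibitem[Kl]{Kl} P.~Kleinschmidt, \emph{A classification of toric varieties with few generators}, Aequationes Math. \textbf{35} (1988).

\bibitem[Kn]{Kn} F.~Knop, \emph{The Luna--Vust theory of spherical embeddings}, Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991.

\bibitem[LM1]{LM1} J.~M.~Landsberg, L.~Manivel, \emph{The projective geometry of Freudenthal's magic square}, J. Algebra \textbf{239} (2001).

\bibitem[LM2]{LM2} J.~M.~Landsberg, L.~Manivel, \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. \textbf{78} (2003).

\bibitem[Mu]{Mu} S.~Mukai, \emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. USA \textbf{86} (1989).

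\bibitem[Pa1]{Pa1} B.~Pasquier, \emph{On some smooth projective two-orbit varieties with Picard number 1}, Math. Ann. \textbf{344} (2009).

\bibitem[Pa2]{Pa2} B.~Pasquier, \emph{Smooth projective horospherical varieties of Picard group $\Zbb^2$}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020).

\bibitem[PM]{PM} B.~Pasquier, L.~Manivel, \emph{Horospherical two-orbit varieties as zero loci}, arXiv:2012.05513.

\bibitem[PP]{PP} B.~Pasquier, N.~Perrin, \emph{Local rigidity of quasi-regular varieties}, Math. Z. \textbf{265} (2010).

\end{thebibliography}

\end{document}
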